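\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{FACT}[THM]{Fact}
\newtheorem{MAINTHM}{Theorem}
\renewcommand{\theMAINTHM}{\Alph{MAINTHM}}
\newtheorem{MAINCOR}[MAINTHM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\rk}{rk}
\newcommand{\G}{\Gamma}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gfin}{G_{\mathrm{fin}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[CB generation of $\PMap(\G)$]{Coarsely Bounded Generation of Pure Mapping Class Groups of Infinite Graphs: A Short Proof}
\author{Claude}
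\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Domat, Hoganson and Kwak determined the locally finite, infinite graphs whose pure mapping class group is generated by a coarsely bounded set. We give a short, self-contained proof of both directions of their theorem. One change of basis in a free group replaces the theory of flux maps, and it also supplies the required coarsely bounded subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Algom-Kfir--Bestvina \cite{AB25} introduced the mapping class group of a locally finite graph $\G$ as an infinite-type counterpart of $\Out(F_n)$. This group and its pure subgroup $\PMap(\G)$ are Polish. By work of Rosendal \cite{Ros22}, a Polish group has a canonical quasi-isometry type once it is generated by a \emph{coarsely bounded} (CB) set, so one wants to know when such a set exists. For mapping class groups of tame surfaces this was settled by Mann--Rafi \cite{MR23}. For $\PMap(\G)$ the answer is due to Domat--Hoganson--Kwak, and the purpose of this paper is to give it a simpler proof. Write $E$ for the end space of $\G$, and $E_\ell$ for the closed set of ends accumulated by loops.

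\begin{MAINTHM}[{\cite[Theorem A]{DHK25}}]\label{thm:A}
For a connected, locally finite, infinite graph $\G$, the group $\PMap(\G)$ is CB generated exactly when $\G$ is a tree or the following two conditions hold:
\begin{enumerate}
\item $E_\ell$ is finite;
\item every point of $E\setminus E_\ell$ is isolated.
\end{enumerate}
\end{MAINTHM}

Our main tool is a product decomposition of an auxiliary group. Let $\Lambda_n$ be a star of $n$ rays, called arms, with a loop at each vertex other than the center. Let $G_n$ be the group of vertex-fixing automorphisms of the fundamental groupoid of $\Lambda_n$ that are proper and have proper inverse. This one group surjects onto $\PMap(\G)$ for every $\G$ that satisfies (2) and has $|E_\ell|=n\ge1$.

\begin{MAINTHM}\label{thm:B}
For all $n\ge 1$ and $N\ge0$ we have $G_n=U_N\cdot P\cdot\Gfin$.
\end{MAINTHM}

Here the elements of $U_N$ fix the first $N$ levels of $\Lambda_n$ and preserve the rest of each arm, the elements of $P$ permute the loops, and the elements of $\Gfin$ move only finitely many edges. The case $N=0$ gives generators for $G_n$, and the case $n=1$ shows that their image is coarsely bounded. The resulting generating set is easy to describe.

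\begin{MAINCOR}\label{cor:C}
If $\G$ satisfies \textup{(1)} and \textup{(2)} and $|E_\ell|=n\ge1$, then $\PMap(\G)$ is generated by a CB subgroup together with $n-1$ loop shifts.
\end{MAINCOR}

\subsection*{Comparison with Earlier Work}
The proof of sufficiency in \cite{DHK25} uses flux homomorphisms, defined through coranks of free factors. It shows that their common kernel is the closure of the compactly supported classes, and splits $\PMap(\G)$ as a semidirect product. The construction of these homomorphisms, the existence of a CB identity neighborhood, and the necessity of (1) and (2) are imported from \cite{DHK23}. We use none of these results. Our inputs are the topology on $\PMap(\G)$, the proper homotopy classification of graphs, and two classical facts about free groups. The algebraic theorems of \cite{DHK25} are not reproved here.

Several ideas do come from earlier work. Approximating an automorphism by completing a free factor to a basis appears in \cite{DHK22}, and in \cite[Section 3.3]{DHK25}, where an idea of the proof is credited to Bestvina. The latter argument treats one partition of the ends at a time, and needs zero flux for the ranks to match. We treat all the arms at once, so that only the total rank matters, and it always matches. Theorem~\ref{thm:B} is akin to the Patel--Vlamis density theorem for surfaces \cite{PV18} and to the density of graph Houghton groups noted in \cite{HKUW25}. The conjugations in Lemma~\ref{lem:bounded} are adapted from \cite{DHK22} and \cite[Section 4]{DHK23}. Proposition~\ref{prop:acc} recasts the length functions of \cite[Section 6]{DHK23}, and Proposition~\ref{prop:inf} measures in homology the displacement of loops, in the spirit of \cite[Section 9]{DHK23}.

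\subsection*{Outline}
Section~\ref{sec:prelim} collects background and represents pure mapping classes by groupoid automorphisms. Section~\ref{sec:product} proves Theorem~\ref{thm:B}, and Section~\ref{sec:CB} proves Corollary~\ref{cor:C} and Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and their mapping class groups}

All graphs are connected and locally finite. An end of $\G$ lies in $E_\ell$ if all of its neighborhoods have infinite rank. The proper homotopy equivalences of $\G$, taken up to proper homotopy, form the group $\Map(\G)$, and those fixing every end form $\PMap(\G)$. For a finite subgraph $K$, let $\cV_K\subset\PMap(\G)$ consist of the classes with a representative that fixes $K$ pointwise and preserves each component of $\G\setminus K$.

\begin{FACT}[{\cite[Section 4]{AB25}}]\label{fact:top}
The sets $\cV_K$ are a basis of identity neighborhoods for a Polish group topology on $\PMap(\G)$. A proper homotopy equivalence $\G\to\G'$ induces an isomorphism of topological groups $\PMap(\G)\cong\PMap(\G')$.
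\end{FACT}

\begin{FACT}[{\cite[Theorem 2.7]{ADMQ90}; see \cite[Section 2]{AB25}}]\label{fact:class}
Graphs of equal rank with homeomorphic pairs $(E,E_\ell)$ are proper homotopy equivalent. Every graph is proper homotopy equivalent to one in \textbf{standard form}, that is, to a tree with loops attached at some vertices.
\end{FACT}

We therefore take all graphs to be in standard form, and write $[u,v]$ for the segment of the tree between vertices $u$ and $v$. Every path from $u$ to $v$ contains this segment. Paths between vertices are considered up to homotopy rel endpoints and are represented by reduced edge paths. Reducing a path does not enlarge its image. An indexed family of paths or sets is \textbf{locally finite} if each compact set meets only finitely many members.

The following criterion is standard; compare the proof of \cite[Theorem 3.1]{AB25}.

\begin{LEM}\label{lem:homotopy}
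Let $f,g\colon\G\to\G$ be proper maps taking vertices to vertices. They are properly homotopic if and only if there is a locally finite family of paths $d_v$ from $g(v)$ to $f(v)$, indexed by the vertices, such that $g(e)=d_u\,f(e)\,d_v^{-1}$ for every edge $e$ from $u$ to $v$.
\end{LEM}

\begin{proof}
The tracks of the vertices under a proper homotopy form such a family. Conversely, the equation for $e$ gives a null-homotopic loop on the boundary of the square $e\times[0,1]$. This loop contracts within its own image, because the image of its lift to the universal cover is a tree. These images form a locally finite family, so the resulting homotopy is proper.
\end{proof}

\subsection{Elements of $\PMap(\G)$ as groupoid automorphisms}

Let $\Lambda$ be a finite or infinite graph in standard form. Orient its loops, let $X$ be the set of loops, and let $F$ be the free group on $X$. The paths between vertices form the fundamental groupoid $\Pi(\Lambda)$. A path is determined by its endpoints $u,v$ and the word $w\in F$ that it reads, and we denote it by $(u,w,v)$.

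\begin{DEF}
An \textbf{endomorphism} $\phi$ of $\Pi(\Lambda)$ assigns to each edge $e$ a path $\phi(e)$ with the same initial and terminal vertices, and is extended to paths by concatenation. It is \textbf{proper} if the family $(\phi(e))_e$ is locally finite. We write $G(\Lambda)$ for the group of automorphisms $\phi$ such that both $\phi$ and $\phi^{-1}$ are proper.
\end{DEF}

An endomorphism $\alpha$ of $F$, and a function $v\mapsto c_v$ from the vertices to $F$, define endomorphisms of $\Pi(\Lambda)$, not necessarily proper, by
\[
\alpha(u,w,v)=(u,\alpha(w),v),\qquad p_c(u,w,v)=(u,\,c_uwc_v^{-1},\,v).
\]
They satisfy $p_cp_{c'}=p_{cc'}$ and, for invertible $\alpha$, $\alpha p_c\alpha^{-1}=p_{\alpha\circ c}$. If $c$ equals $w$ at $v$ and $1$ elsewhere, we call $p_c$ a \textbf{push} and denote it by $p_v(w)$.

Any endomorphism $\phi$ acts at a vertex $z$ by the endomorphism $\phi_z$ of $F$ given by $\phi(z,w,z)=(z,\phi_z(w),z)$. Define $c$ by $\phi(v,1,z)=(v,c_v,z)$. Applying $\phi$ to $(u,w,v)=(u,1,z)(z,w,z)(v,1,z)^{-1}$ gives
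\begin{equation}\label{eq:normal}
\phi=p_c\,\phi_z,\qquad c_z=1. \tag{$\ast$}
\end{equation}
Hence $\phi$ is an automorphism if and only if $\phi_z$ is, and the actions of $\phi$ at different vertices differ by inner automorphisms of $F$.

Now let $\G$ be obtained from $\Lambda$ by attaching one ray at each vertex in some set, possibly empty. A proper endomorphism $\phi$ of $\Pi(\Lambda)$ defines a proper map $\bar\phi\colon\G\to\G$ that fixes the rays pointwise and runs each edge $e$ of $\Lambda$ along $\phi(e)$ at constant speed.

\begin{PROP}\label{prop:onto}
The assignment $\phi\mapsto[\bar\phi]$ is a surjective homomorphism $q\colon G(\Lambda)\to\PMap(\G)$.
\end{PROP}

\begin{proof}
The assignment respects composition, by Lemma~\ref{lem:homotopy} with constant paths $d_v$. Each $\bar\phi$ fixes all vertices, hence all ends. So $q$ is a homomorphism to $\PMap(\G)$.

Let $f$ represent a pure mapping class. We may assume that it takes vertices to vertices, and we put $d_v=[v,f(v)]$. This family is locally finite. Indeed, if vertices $v$ tend to an end, then their images tend to the same end, so the segments $[v,f(v)]$ eventually miss any given compact set.

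For each attached ray $R$, choose a vertex $r\in R$ such that $f$ maps the subray starting at $r$ into $R$. For the finitely many vertices $v\in R$ before $r$, redefine
\[
d_v=[v,r]\;d_r\;f([r,v]).
\]
The new paths lie in $R\cup f(R)$. As $f$ is proper, these sets form a locally finite family as $R$ varies, so $(d_v)$ is still locally finite. For an edge $e$ from $u$ to $v$, set $\phi(e)=d_uf(e)d_v^{-1}$. This path is $e$ if $e$ lies in an attached ray, and, being reduced, it lies in $\Lambda$ if $e$ does. Thus $\phi$ is a proper endomorphism of $\Pi(\Lambda)$, and $[f]=[\bar\phi]$ by Lemma~\ref{lem:homotopy}. It is an automorphism because $f$ is an isomorphism on $\pi_1$.

In the same way, $[f]^{-1}=[\bar\psi]$ for a proper endomorphism $\psi$. Lemma~\ref{lem:homotopy} gives a locally finite family of closed paths $b_v$ with $\gamma=b_u\,\psi\phi(\gamma)\,b_v^{-1}$ for every path $\gamma$ in $\Lambda$ from $u$ to $v$. Taking $\gamma=\phi^{-1}(e)$, we obtain $\phi^{-1}(e)=b_u\psi(e)b_v^{-1}$. So $\phi^{-1}$ is proper.
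\end{proof}

We will use two classical facts about free groups. The first is a special case of the Kurosh subgroup theorem, and the second is due to Nielsen; see \cite{LS77} for both.

\begin{FACT}\label{fact:kurosh}
If $A\le B\le F$ and $A$ is a free factor of the free group $F$, then $A$ is a free factor of $B$.
\end{FACT}

\begin{FACT}\label{fact:nielsen}
The automorphism group of the free group on $x_1,\dots,x_m$ is generated by the permutations of the basis, the move $x_1\mapsto x_1^{-1}$ and, if $m\ge2$, the move $x_1\mapsto x_1x_2$.
\end{FACT}

\subsection{Coarse boundedness}

A subset $S$ of a topological group is \textbf{coarsely bounded} if $S\cdot y$ is bounded for every continuous isometric action of the group on a metric space and every point $y$. A \textbf{length function} on a group is a real function with $\|1\|=0$, $\|g^{-1}\|=\|g\|\ge 0$ and $\|gh\|\le\|g\|+\|h\|$.

A set is CB if and only if every continuous length function is bounded on it. Indeed, an action gives the length function $d(y,gy)$, and a length function gives the action on the metric quotient of the pseudometric $\|g^{-1}h\|$. A length function that vanishes near the identity is locally constant, hence continuous. We also record an observation from \cite{Ros22}.

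\begin{LEM}\label{lem:baire}
If $\PMap(\G)$ is CB generated, then some $\cV_K$ is CB.
\end{LEM}

\begin{proof}
Let $S$ be a CB generating set. The closures of the sets $(S\cup S^{-1}\cup\{1\})^k$ are CB and cover the group. By the Baire category theorem, one of them contains a translate of some $\cV_K$.
\end{proof}

\section{Product decomposition}\label{sec:product}

Fix $n\ge1$. The graph $\Lambda_n$ consists of $n$ rays issuing from a vertex $o$, the $i$th with vertices $o=v_{i,0},v_{i,1},v_{i,2},\dots$, together with a loop $x_{i,k}$ at $v_{i,k}$ for each $k\ge1$. For $N\ge0$ we use the following notation.
\begin{itemize}
\item $K_N$ is the subgraph spanned by the vertices $v_{i,k}$ with $k\le N$. Its set of loops $X_{\le N}$ has $nN$ elements.
\item $C_{i,N}$ is the part of the $i$th ray from $v_{i,N}$ onward, together with the set of loops $X_{i,N}=\{x_{i,k}:k>N\}$. We call $C_{i,0}$ the $i$th \textbf{arm}.
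\end{itemize}
The group $G_n=G(\Lambda_n)$ has the following subgroups.
\begin{itemize}
\item $U_N$ consists of the elements that fix each edge of $K_N$ and restrict to an automorphism of each $\Pi(C_{i,N})$.
\item $P\le\Aut(F)$ consists of the permutations of $X$ under which only finitely many loops change arms. These are proper: for each $N$, all but finitely many loops lie in the same $C_{i,N}$ as their images.
\item $\Gfin$ consists of the automorphisms of $\Pi(\Lambda_n)$ that fix all but finitely many edges. These are automatically proper, as are their inverses.
\end{itemize}

\begin{THM}[Theorem~\ref{thm:B}, revisited]
For every $N\ge0$ we have $G_n=U_N\cdot P\cdot\Gfin$.
\end{THM}

\begin{proof}
Let $\phi\in G_n$. By properness, there is $M>N$ such that $\phi(e)$ is disjoint from $K_N$ for every edge $e$ not in $K_M$. Then $\phi$ maps $\Pi(C_{i,M})$ into $\Pi(C_{i,N})$. Let $\phi_i\in\Aut(F)$ be the action of $\phi$ at $z_i=v_{i,M}$. The subgroup $\la\phi_i(X_{i,M})\ra$ is a free factor of $F$ contained in $\la X_{i,N}\ra$. By Fact~\ref{fact:kurosh}, the group $\la X_{i,N}\ra$ has a basis of the form $Y_i\sqcup\phi_i(X_{i,M})$. Therefore
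\[
X'=X_{\le N}\ \sqcup\ \bigsqcup_i Y_i\ \sqcup\ \bigsqcup_i\phi_i(X_{i,M})
\]
is a basis of $F$.

All the $\phi_i$ induce the same automorphism of the abelianization of $F$. So the quotient of the abelianization by the span of $\bigsqcup_i\phi_i(X_{i,M})$ has rank $|X_{\le M}|$, which means that
\[
|X_{\le N}|+\sum_i|Y_i|=|X_{\le M}|.
\]
Hence we can partition $X_{\le M}\setminus X_{\le N}$ into sets $Z_1,\dots,Z_n$, possibly empty, with $|Z_i|=|Y_i|$. Let $\beta\in\Aut(F)$ carry $X$ to $X'$ by fixing each element of $X_{\le N}$, mapping $Z_i$ bijectively to $Y_i$, and agreeing with $\phi_i$ on $X_{i,M}$. Define an endomorphism of $\Pi(\Lambda_n)$ by
\[
\psi(e)=\begin{cases}\beta(e)&\text{if $e$ is an edge of $K_M$,}\\ \phi(e)&\text{otherwise.}\end{cases}
\]
Since $\psi$ fixes the tree edges of $K_M$, it has the same action at all vertices of $K_M$. This action is $\beta$, as one sees by evaluating on $x\in X_{\le M}$ at the vertex carrying $x$, and on $x\in X_{i,M}$ at $z_i$. So $\psi$ is an automorphism. Moreover $g=\psi^{-1}\phi$ fixes every edge not in $K_M$. Thus $g\in\Gfin$ and $\psi=\phi g^{-1}\in G_n$.

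Finally, choose a permutation $\pi$ of $X$ that fixes each element of $X_{\le N}$ and maps each $X_{i,N}$ onto $Z_i\sqcup X_{i,M}$. Only loops sent into some $Z_i$ can change arms, so $\pi\in P$. The element $\psi\pi$ fixes the edges of $K_N$ and sends each tree edge of $C_{i,N}$ to a path in $C_{i,N}$. At $z_i$ it acts by $\beta\pi$, which carries $X_{i,N}$ to the basis $Y_i\sqcup\phi_i(X_{i,M})$ of $\la X_{i,N}\ra$. It therefore restricts to an automorphism of $\Pi(C_{i,N})$. So $\psi\pi\in U_N$, and $\phi=(\psi\pi)\,\pi^{-1}g$.
\end{proof}

\section{Classification of CB generation}\label{sec:CB}

\begin{THM}[Theorem~\ref{thm:A}, revisited]
Let $\G$ be an infinite graph. The group $\PMap(\G)$ is CB generated exactly when $\G$ is a tree, or $E_\ell$ is finite and every point of $E\setminus E_\ell$ is isolated.
\end{THM}

\subsection{Necessity: two length functions}

In this subsection we construct mapping classes by Proposition~\ref{prop:onto} with $\Lambda=\G$.

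\begin{PROP}\label{prop:acc}
If $\G$ is not a tree and some $\xi\in E\setminus E_\ell$ is not isolated, then $\PMap(\G)$ is not CB generated.
\end{PROP}

\begin{proof}
Let $r_0,r_1,\dots$ be the vertices of an embedded ray tending to $\xi$, and let $B_k$ be the closure of the component of $\G\setminus\{r_k\}$ containing $r_{k+1}$. These sets form a basis of neighborhoods of $\xi$. Since $\xi\notin E_\ell$, we may assume that $B_0$ is a tree. The group $\PMap(\G)$ acts on the proper homotopy classes of proper maps $\mathbb R\to\G$. Let $H_k$ be the subgroup fixing the class of every properly embedded line in $B_k$, so that $H_0\le H_1\le\cdots$.

Two proper maps from $\mathbb R$ to a tree with the same initial and terminal ends are properly homotopic, by the straight-line homotopy. So a pure class $[f]$ lies in $H_k$ whenever $f(B_k)\subset B_0$. It follows that $H_0\supset\cV_{\{r_0\}}$ and, by continuity at $\xi$, that every pure class lies in some $H_k$. Hence $\|f\|=\min\{k:f\in H_k\}$ is a continuous length function, and every CB set lies in some $H_k$.

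It remains to see that $H_k\neq\PMap(\G)$. Since $\xi$ is not isolated, $B_k$ contains a line $\lambda$. Take an edge $e$ of $\lambda$, oriented away from $r_0$, with initial vertex $u$, and take any loop $x$ of $\G$. The path $(u,x,u)$ does not cross $e$. So sending $e$ to $(u,x,u)\,e$ and fixing the other edges defines an element of $G(\G)$, whose inverse is given by the same rule with $x^{-1}$. The image of $\lambda$ crosses $x$ once, while $\lambda$ does not cross $x$. The signed number of crossings of $x$ is invariant under proper homotopy, so this mapping class is not in $H_k$.
\end{proof}

\begin{PROP}\label{prop:inf}
If $E_\ell$ is infinite, then $\PMap(\G)$ is not CB generated.
\end{PROP}

\begin{proof}
By Lemma~\ref{lem:baire}, it suffices to show that no $\cV_K$ is CB. Some component $C$ of $\G\setminus K$ is a neighborhood of two ends in $E_\ell$. Let $e$ be an edge separating these ends. Its two sides partition the loops as $X_+\sqcup X_-$, and $C$ contains infinitely many loops from each part. The loops form a basis of $H_1(\G;\mathbb Q)$. Let $\rho$ be the projection of this vector space that fixes $X_+$ and kills $X_-$, and for $f\in\PMap(\G)$ put
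\[
\|f\|=\rk(f_*\rho f_*^{-1}-\rho)=\rk(f_*\rho-\rho f_*).
\]
If a representative of $f$ keeps a loop $x$ on its own side of $e$, then $f_*\rho-\rho f_*$ kills $x$. This holds for all but finitely many loops because $f$ fixes the ends, and it holds for all loops if $f\in\cV_e$. So $\|\cdot\|$ is finite and vanishes on $\cV_e$. Since rank is subadditive and invariant under conjugation, $\|\cdot\|$ is a continuous length function.

The permutation of $X$ that exchanges $k$ loops of $X_+$ in $C$ with $k$ loops of $X_-$ in $C$ defines an element of $\cV_K$ of length $2k$. As $k$ is arbitrary, $\cV_K$ is not CB.
\end{proof}

\subsection{Sufficiency: a bounded subgroup and loop shifts}

We return to the notation of Section~\ref{sec:product}. For $i\ne j$, the \textbf{loop shift} $h_{ij}\in P$ is given by
\[
\cdots\mapsto x_{i,2}\mapsto x_{i,1}\mapsto x_{j,1}\mapsto x_{j,2}\mapsto\cdots
\]
and fixes all other loops.

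\begin{LEM}\label{lem:gen}
The group $G_n$ is generated by $U_0$ and $h_{12},\dots,h_{1n}$.
\end{LEM}

\begin{proof}
Let $H$ be the subgroup they generate. It contains every $h_{ij}$, since $h_{i1}=h_{1i}^{-1}$ and $h_{ij}=h_{1j}h_{i1}$ for distinct $i,j\ge2$. By Theorem~\ref{thm:B} with $N=0$, it suffices to show that $H$ contains $P$ and $\Gfin$.

For $\pi\in P$, we induct on the number of loops that change arms. If there are none, then $\pi\in U_0$. Otherwise, after precomposing with a transposition within an arm if necessary, $\pi$ sends some $x_{i,1}$ to an arm $j\ne i$. Then one loop fewer changes arms under $\pi h_{ij}^{-1}$. Thus $P\le H$.

Every element of $\Gfin$ is the extension by the identity of an element of $G(K_M)$ for some $M\ge2$. Apply \eqref{eq:normal} in $K_M$ with $z=o$. Together with Fact~\ref{fact:nielsen}, it shows that $G(K_M)$ is generated by the permutations of $X_{\le M}$, the two moves $x_{1,1}\mapsto x_{1,1}^{-1}$ and $x_{1,1}\mapsto x_{1,1}x_{1,2}$, and the pushes $p_v(x)$ with $v\ne o$ and $x\in X_{\le M}$. Conjugating by permutations, we need only the pushes for which $x$ is the loop at $v$. The permutations extend to elements of $P$, and the other generators extend to elements of $U_0$.
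\end{proof}

\begin{LEM}\label{lem:bounded}
A length function on $G_n$ that is bounded on some $U_N$ is bounded on $U_0$.
\end{LEM}

\begin{proof}
Call a set bounded if the length function is bounded on it. Finite unions and finite products of bounded sets are bounded. Restriction to the arms identifies $U_0$ with a direct product of $n$ copies of $G_1$, and $U_N$ with the product of the corresponding subgroups. So we may assume that $n=1$, and we drop the index $i$. By Theorem~\ref{thm:B}, it suffices to bound $P$ and $\Gfin$.

Now $P$ is the full symmetric group of $X$, and $P\cap U_N$ is the stabilizer of the tuple $(x_1,\dots,x_N)$. This stabilizer has finitely many orbits on $X^N$, hence finitely many double cosets in $P$. So $P$ is bounded.

Let $A\le\Gfin$ be the group of automorphisms of $F$ that fix all but finitely many $x_k$. Let $D$ be the set of elements $p_c\alpha$, where $\alpha\in A$ and $c$ is finitely supported and trivial at $v_0,\dots,v_N$. Given such an element, choose $M$ so that $\alpha$ preserves $\la x_1,\dots,x_M\ra$ and fixes the later $x_k$, and so that $c$ takes values in $\la x_1,\dots,x_M\ra$. If $\sigma\in P$ sends $x_1,\dots,x_M$ into $\{x_k:k>N\}$, then
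\[
\sigma\,p_c\alpha\,\sigma^{-1}=p_{\sigma\circ c}\cdot\sigma\alpha\sigma^{-1}\in U_N.
\]
Hence $D\subset P\,U_NP$ is bounded, and so is its subset $A$.

Next fix a vertex $v$. Given $w\in F$, choose $y\in X$ not occurring in $w$. Both $wy$ and $y$ lie in the $A$-orbit of $x_1$, so
\[
p_v(w)=p_v(wy)\,p_v(y)^{-1}\in A\,p_v(x_1)\,A\,p_v(x_1)^{-1}A.
\]
Thus $p_v(F)$ is bounded.

Finally, let $g\in\Gfin$. Applying \eqref{eq:normal} at a vertex $z$ beyond all edges moved by $g$, we get $g=p_c\alpha$ with $\alpha\in A$ and $c$ finitely supported. Therefore $\Gfin\subset p_{v_0}(F)\cdots p_{v_N}(F)\,D$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Write $E_\ell=\{\xi_1,\dots,\xi_n\}$ and partition $E$ into clopen sets $E_i\ni\xi_i$. All points of the compact metrizable space $E_i$ other than $\xi_i$ are isolated. So $E_i\setminus\{\xi_i\}$ is finite or is a sequence converging to $\xi_i$. By Facts~\ref{fact:top} and~\ref{fact:class}, we may assume that $\G$ is obtained from $\Lambda_n$ by attaching, for each $i$, a ray at $|E_i\setminus\{\xi_i\}|$ of the vertices $v_{i,k}$ with $k\ge1$. Proposition~\ref{prop:onto} and Lemma~\ref{lem:gen} show that $\PMap(\G)$ is generated by $q(U_0)$ and $q(h_{12}),\dots,q(h_{1n})$.

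A continuous length function on $\PMap(\G)$ is bounded on some $\cV_K$. Choose $N$ so that $K$ is disjoint from every $C_{i,N}$. For $\phi\in U_N$, the map $\bar\phi$ preserves each of the connected sets $C_{i,N}$ and is the identity elsewhere, so $q(U_N)\subset\cV_K$. Applying Lemma~\ref{lem:bounded} to $\|q(\cdot)\|$, we see that the length function is bounded on $q(U_0)$. Hence $q(U_0)$ is CB.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Necessity is given by Propositions~\ref{prop:acc} and~\ref{prop:inf}. If $\G$ is a tree, then $G(\G)$ is trivial, and so is $\PMap(\G)$ by Proposition~\ref{prop:onto}.

Suppose that (1) and (2) hold. If $E_\ell\ne\emptyset$, then Corollary~\ref{cor:C} provides a CB generating set. If $E_\ell=\emptyset$, then $\G$ has finite rank, and $E$ is compact and discrete, hence finite. We may then take $\G$ to be a finite graph $\Lambda$ in standard form with rays attached at distinct vertices. By \eqref{eq:normal}, the group $G(\Lambda)$ is generated by $\Aut(F)$ and the finitely many pushes $p_v(x)$ with $x\in X$. It is finitely generated by Fact~\ref{fact:nielsen}, and hence so is its quotient $\PMap(\G)$.
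\end{proof}

\end{document}
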